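\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Polynomial growth via deconvolution for the least favourable prior\\ of a bounded normal mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies minimax estimation of a normal mean that is known to lie in $[-m,m]$, under quadratic loss. The least favourable prior has been known since 1964 to have finitely many atoms, but the growth of their number with $m$ has remained open. We prove that this number is of exact order $m^{4/3}$. The proof treats the optimality condition as a convolution equation for the derivative of the log-density and inverts it along horizontal lines of the complex plane. We also show that the minimax estimator agrees with a tangent rule up to an error that is stretched exponentially small in the distance to the boundary.
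\end{abstract}

\section{Introduction}

The estimation of a bounded normal mean is a basic problem of decision theory. It is also the one-dimensional building block of minimax theory over hyperrectangles and smoothness classes \cite{DLM,Joh}. Ghosh \cite{Gho} showed that the least favourable prior has finite support. Casella and Strawderman \cite{CS} determined it for short intervals, where it has two or three atoms. For long intervals, Levit \cite{Lev} and Bickel \cite{Bic} obtained the second order term of the minimax risk, which corresponds to a squared cosine prior. Numerical solutions can be found in \cite{GJM} and general structural results in \cite{DPBS}. These works do not determine how many atoms the exact solution has. We know of no superlinear lower bound and of no subquadratic upper bound in the length of the interval. The question of bounding the support was raised again in \cite{WBD}.

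A parallel question concerns the capacity-achieving input of the Gaussian channel with amplitude constraint $m$, which is also discrete \cite{Smi}. There, a support size of order $m^{4/3}$ was predicted in \cite{Mat,AM}. An upper bound of order $m^2$ was proved in \cite{DYPS}, and a lower bound of order $m\sqrt{\log m}$ in \cite{WBD}. Recent preprints give a lower bound of order $m^{4/3}$ \cite{FBD}, the asymptotics of the support size \cite{Heat,Count}, and an extension to Sibson information \cite{Sib}.

Here we consider the estimation problem. One observes
\begin{equation}\label{eq:model}
X=\vartheta+Z,\qquad Z\sim\mathcal N(0,1),\qquad |\vartheta|\le m,
\end{equation}
and estimates $\vartheta$ under quadratic loss. Let $N_m$ be the number of atoms of the least favourable prior. Theorems \ref{th:upper} and \ref{th:lower} show that, as $m\to\infty$,
\begin{equation}\label{eq:main}
(c_*-o(1))\,m^{4/3}\le N_m\le C\,m^{4/3},\qquad c_*:=\frac{3}{4\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}\approx0.400 .
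\end{equation}

Our method shares some features with that of Amorino, Belomestny, Pilipauskait\.e, Podolskij and Zhou \cite{ABPPZ}, who estimate the interaction function of a McKean--Vlasov equation. They read a stationarity condition as a convolution equation involving the derivative of a log-density. Gaussian tails make the relevant Fourier transform entire of order at most two. They can therefore deconvolve on a horizontal line, as in \cite{BG}, and relate lower bounds for the transform to its zeros. Like them, we work with a convolution equation, here the optimality condition of \eqref{eq:model}, with Gaussian tails supplied by a window. Our last step runs in the opposite direction: we first prove a lower bound and then use it to count zeros.

The upper bound is the main difficulty. In the channel problem the optimality condition involves a monotone function of the output density, so sign changes can be followed from the input to that condition. In \eqref{eq:model} it involves two derivatives of the log-density, and differentiation can create sign changes. We replace the count of sign changes by an inequality between two Parseval integrals on a shifted line, which gives Proposition \ref{prop:contact}. The use of exponential weights to prove decay, and to exclude faster decay, follows Agmon \cite{Agm} and Froese and Herbst \cite{FH}. Stretched exponential estimates with the exponent $2/3$ of our Theorem \ref{th:decay} also occur for the channel; see \cite{Sib}.

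\medskip\noindent
Section \ref{s:model} describes the model and states the preliminary results. Section \ref{s:main} presents the deconvolution procedure and the main theorems, which are proved in Section \ref{s:proofs}. The Fourier analysis is carried out in Section \ref{s:fourier}, and Section \ref{s:tech} contains the proofs of the preliminary lemmas.

\subsubsection*{Notation}
We write $\varphi_t$ for the centred normal density with variance $t$, $\varphi=\varphi_1$, and $\star$ for convolution. The Fourier transform is $\F(g)(z)=\int g(y)e^{\imath zy}dy$, and $\mathcal L_a=\{\xi+\imath a:\xi\in\R\}$. The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Positive constants $c,C$ may change between occurrences, and $a\lesssim b$ means $a\le Cb$.

\section{Model and assumptions}\label{s:model}

We use the following classical facts \cite{Gho,CS,Bic}; see also \cite[Chapter 4]{Joh}. The model \eqref{eq:model} has a unique least favourable prior $\mu$, which is symmetric and finitely supported. Its Bayes estimator is minimax and equals
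\[
\widehat\vartheta_m(y)=y+l(y),\qquad l:=p'/p,\qquad p:=\varphi\star\mu .
\]
The risk of $\widehat\vartheta_m$ is at most the minimax risk $r_m<1$ on $\Theta=[-m,m]$, with equality on the support of $\mu$. Define $\omega>0$ by $4\omega^2=1-r_m$, and put
\begin{equation}\label{eq:VU}
s:=\sqrt p,\qquad V:=-2l'-l^2-4\omega^2=-\frac{4(s''+\omega^2s)}{s},\qquad U:=\varphi\star V .
\end{equation}
By Stein's formula, the risk at $\vartheta$ equals $r_m-U(\vartheta)$.

We shall also need limits as $m\to\infty$. A \emph{configuration} consists of a closed interval or half-line $\Theta$, a nonzero measure $\mu$ on $\Theta$ of polynomial growth, and a number $\omega\in[0,1/2]$. The functions $p,l,s,V,U$ are defined as above.

\begin{assumption}\label{ass}
The configuration has the following properties.
\begin{itemize}
\item[A1.] $U\ge0$ on $\Theta$, and $U=0$ on the support of $\mu$.
\item[A2.] For some $C_0$ and all $x\in\Theta$, $y\in\R$,
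\[
p(y)\le(2+|y-x|)^{C_0}p(x),\qquad |V(y)|\le C_0(1+|y-x|)^2 .
\]
\end{itemize}
\end{assumption}

\paragraph{Discussion}
\begin{itemize}
\item[(i)] The assumption is invariant under translation and under multiplication of $\mu$ by a positive constant. We may thus normalise $p$ to equal one at any chosen point.
\item[(ii)] Since $\mu([y,y+1])\lesssim p(y)$, condition A2 implies $|p'|\lesssim p$ on $\Theta$.
\item[(iii)] By Lemma \ref{l:apriori} below, the assumption is automatically satisfied in the model \eqref{eq:model}.
\end{itemize}

\subsection{Preliminary Results}
We measure the local size of $V$ by
\[
E_\ell(x):=\int_{x-\ell}^{x+\ell}V(y)^2dy,\qquad k_\ell(x):=\big(\log^+(1/E_\ell(x))\big)^{1/2},\qquad k:=k_1,
\]
and write $d(x)$ for the distance from $x\in\Theta$ to the boundary of $\Theta$. The next three lemmas are proved in Section \ref{s:tech}.

\begin{lemma}\label{l:apriori}
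For $m\ge1$, the least favourable prior satisfies Assumption \ref{ass} with an absolute constant $C_0$, and the bound on $V$ in A2 also holds for $V'$ and $V''$. Moreover $\omega\lesssim1/m$, and $k(x)\to\infty$ as $d(x)\to\infty$, uniformly in $m$.
\end{lemma}

\begin{lemma}\label{l:limit}
Translate $[-m,m]$ to $[0,2m]$. Every sequence $m_n\to\infty$ has a subsequence along which $V\to V_\infty$ locally uniformly on $\R$ and $U\to U_\infty$ locally uniformly on $\mathbb C$. The limits belong to a configuration with $\Theta=[0,\infty)$ and $\omega=0$ that satisfies Assumption \ref{ass}. They are real analytic and not identically zero.
\end{lemma}

Where $V$ is small, we compare $s$ with a solution $s_0$ of $s_0''+\omega^2s_0=0$. Given $s_0$, put
\begin{equation}\label{eq:background}
p_0:=s_0^2,\qquad \mu_0:=p_0-c_\omega(s_0'^2-\omega^2s_0^2),\qquad \sigma:=\mu-\mu_0(x)dx,\qquad q:=p-p_0,
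\end{equation}
where $c_\omega=(e^{2\omega^2}-1)/(2\omega^2)\in[1,2]$, read as $1$ if $\omega=0$. The function $p_0$ is a constant plus a sinusoid of frequency $2\omega$, or a quadratic polynomial. Hence $p_0=\varphi\star\mu_0$ and $q=\varphi\star\sigma$. From \eqref{eq:VU},
\begin{equation}\label{eq:lin}
pV=-2q''+4(s'^2-s_0'^2)-4\omega^2q .
\end{equation}

\begin{lemma}\label{l:background}
Under Assumption \ref{ass} there is $C_1$, depending only on $C_0$, with the following property. Let $J\subset\Theta$ be a compact interval of length $L\ge C_1$ such that $\int_J|V|\le L^{-C_1}$ and $p=1$ at some point of $J$. Let $s_0$ have the same value and derivative as $s$ at a point $x_1\in J$. Then:
\begin{itemize}
\item[(i)] For $x\in J$ and $v(x):=\big|\int_{x_1}^x|V|\big|$,
\[
|q(x)|+|q'(x)|\le L^{C_1}v(x),\qquad |q''(x)|\le L^{C_1}(|V(x)|+v(x)).
\]
\item[(ii)] We have $\omega\le\pi/L$ and $|s_0'/s_0|\le1/\operatorname{dist}(\cdot,\partial J)$ on $J$. At points of $J$ at distance at least $2$ from $\partial J$, we have $\mu_0\ge p_0/2\ge L^{-C_1}$.
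\item[(iii)] For all $y\in\R$, $|\sigma|([y,y+1])\le(L+\operatorname{dist}(y,J))^{C_1}$.
\end{itemize}
\end{lemma}

\section{Deconvolution Framework and Main Results}\label{s:main}

\subsection{The Deconvolution Procedure}
The atoms of $\mu$ are zeros of the entire function $U$. We determine their number in four steps.
\begin{enumerate}
\item We select a point where $V^2$ has local size $e^{-\kappa^2}$ and touches an envelope with logarithmic slope $-\lambda$.
\item We multiply $V$ and $q$ by a Gaussian window and take Fourier transforms on $\mathcal L_{-\lambda/2}$. The equation $q=\varphi\star\sigma$ rules out frequencies above $\kappa$. Condition A1 makes $U$ quadratically small, so deconvolution of $U=\varphi\star V$ rules out frequencies below $\kappa$.
\item We insert this information into A1. This forces $\lambda\kappa$ to be close to an odd multiple of $\pi$. Since $\lambda$ plays the role of $(k^2)'$, the function $k^3$ grows linearly with $d$.
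\item Jensen's formula and a count of sign changes convert this into a density of atoms of order $d^{1/3}$.
\end{enumerate}

To state the outcome of the first three steps, let $\kappa,\eta>0$, $\lambda\in\R$, $\ell\ge1$, and put
\[
B(x):=\kappa^2+\lambda x-\eta x^2/4,\qquad \zeta:=\eta\kappa^2 .
\]
We call $x_0$ a \emph{contact point} with parameters $(\kappa,\lambda,\eta,\ell)$ if $E_\ell(x_0)=e^{-\kappa^2}$ and
\[
x_0+x\in\Theta,\quad E_\ell(x_0+x)\le e^{-B(x)}\qquad\text{whenever }B(x)\ge0 .
\]

\begin{proposition}\label{prop:contact}
Fix $\delta\in(0,1/100]$ and $M\ge1$. Let a configuration satisfy Assumption \ref{ass} and have a contact point with
\begin{equation}\label{eq:range}
\kappa^{-\delta}\le\zeta\le\kappa^{\delta/2},\qquad \lambda^2\le M\zeta .
\end{equation}
The following hold as $\kappa\to\infty$, with constants and error terms depending only on $C_0,\delta,M$.
\begin{itemize}
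\item[(i)] If $\ell=1$, then $\lambda^2\le4\zeta+O(\kappa^{-1/2})$.
\item[(ii)] If $|\lambda|\le\kappa^{-3\delta}$, $\zeta\le1$, $\ell\le\kappa$ and $|\lambda|\ell\le M$, then
\[
1+\cos(\lambda\kappa)\lesssim\Big(\zeta\log\Big(2+\frac{\kappa^2}{\zeta\ell^2}\Big)\Big)^{1/2}+o(1).
\]
\end{itemize}
\end{proposition}

\noindent The proof is in Section \ref{s:fourier}. Under \eqref{eq:range}, the set $\{B\ge0\}$ lies within distance $C\kappa/\sqrt\eta$ of the origin.

\subsection{Main Results: Growth Rates}
From here to the end of the section, $\mu$ is the least favourable prior. We first bound $V$ from above.

\begin{theorem}\label{th:decay}
As $d(x)\to\infty$, uniformly in $m$ and $x\in[-m,m]$,
\[
k(x)^3\ge\Big(\frac{3\pi}2-o(1)\Big)d(x).
\]
\end{theorem}

\noindent This identifies the minimax estimator away from the boundary.

\begin{corollary}\label{cor}
Let $\omega=\frac12\sqrt{1-r_m}$. As $d=m-|y|\to\infty$, uniformly in $m$,
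\[
\big|\widehat\vartheta_m(y)-y+2\omega\tan(\omega y)\big|\le\exp\Big(-\Big(\frac12-o(1)\Big)\Big(\frac{3\pi d}{2}\Big)^{2/3}\Big).
\]
\end{corollary}

\noindent The next theorem shows that $V$ cannot decay at a faster order.

\begin{theorem}\label{th:nondecay}
There is an absolute constant $C$ such that, whenever $m\ge u\ge C$, some point $y$ satisfies
\[
|y-(u-m)|\le Cu^{1/3},\qquad |V(y)|\ge\exp(-Cu^{2/3}).
\]
\end{theorem}

\noindent Let $N_m(D)$ be the number of atoms at distance at most $D$ from $\{-m,m\}$, so that $N_m=N_m(m)$.

\begin{theorem}\label{th:upper}
There is an absolute constant $C$ such that $N_m(D)\le CD^{4/3}$ whenever $m\ge D\ge C$.
\end{theorem}

\subsection{A Lower Bound}
The order in Theorem \ref{th:upper} is attained at every large distance from the boundary.

\begin{theorem}\label{th:lower}
As $D\to\infty$, uniformly in $m\ge D$, we have $N_m(D)\ge(c_*-o(1))D^{4/3}$, with $c_*$ as in \eqref{eq:main}.
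\end{theorem}

\begin{remark}
Taking $D=m$ gives \eqref{eq:main}. We do not prove that $N_m/m^{4/3}$ converges. The constant $c_*$ corresponds to $\lambda\kappa=\pi$ in Proposition \ref{prop:contact}(ii), and we expect it to be the limit. Our argument bounds the odd multiple of $\pi$ that occurs but does not identify it. The constant in Theorem \ref{th:upper} comes from Lemma \ref{l:limit} and is not explicit. \qed
\end{remark}

\section{Proof of the Main Results}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:decay}}
Fix $\beta\in(0,\pi)$ and $\delta=1/100$. Put $\rho(x)=m-(x^2+m)^{1/2}$. On $[-m,m]$,
\[
d-1-\sqrt{2d}\le\rho\le d,\qquad |\rho'|\le1,\qquad |\rho''|\le m^{-1/2}.
\]
It suffices to show that $k^3\ge\frac32\beta(\rho-d_0)$ on $\{d\ge d_0\}$ when $d_0$ is large in terms of $\beta$.

Suppose this fails. Let $x_0$ minimise $k^3-\frac32\beta\rho$ on $\{d\ge d_0\}$, and put $\kappa=k(x_0)$. By Lemma \ref{l:apriori}, $\kappa$ is large if $d_0$ is. Also $\kappa^3<\frac32\beta(d(x_0)-d_0)$, so $m\gtrsim\kappa^3$. For $|x|\le\kappa^{5/2}$ the point $x_0+x$ lies in $\{d\ge d_0\}$, and minimality gives
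\[
k(x_0+x)^2\ge b(x):=\Big(\kappa^3+\tfrac32\beta\big(\rho(x_0+x)-\rho(x_0)\big)\Big)^{2/3}.
\]
Here $b(0)=\kappa^2$, $\lambda:=b'(0)=\beta\rho'(x_0)/\kappa$ and $|b''|\lesssim\kappa^{-5/2}$. Thus $x_0$ is a contact point with $\eta=\kappa^{-2-\delta}$ and $\ell=1$. Proposition \ref{prop:contact}(ii) gives $1+\cos(\lambda\kappa)=o(1)$, which contradicts $|\lambda\kappa|\le\beta<\pi$. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $s_0(x)=s(0)\cos(\omega x)$ and $h=s_0/s$. By symmetry, $h(0)=1$ and $h'(0)=0$. By \eqref{eq:VU}, $(ph')'=pVh/4$. Let $y\ge0$. As long as $|h|\le2$ on $[0,y]$, condition A2 and Theorem \ref{th:decay} give
\[
|h'(y)|\lesssim\int_0^y(2+y-x)^{C_0}|V(x)|dx\le\exp\Big(-\big(\tfrac12-o(1)\big)\big(3\pi d(y)/2\big)^{2/3}\Big).
\]
The right side is integrable in $d(y)$. By continuity, $|h-1|\le1/2$ on $\{d\ge d_0\}$ for a large constant $d_0$. The claim follows from $l(y)=-2\omega\tan(\omega y)-2h'(y)/h(y)$. \qed

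\subsection{Proof of Theorem \ref{th:nondecay}}
In the rest of this section we translate $\Theta$ to $[0,2m]$. It suffices to show that every sequence $m_n\to\infty$ has a subsequence along which the theorem holds with some constant. Take the subsequence of Lemma \ref{l:limit}, let $k_\infty$ correspond to $V_\infty$, and put
\[
\gamma:=\liminf_{x\to\infty}\frac{\log k_\infty(x)^2}{\log x}.
\]
Theorem \ref{th:decay} gives $\gamma\ge2/3$, and Lemma \ref{l:fast} in Section \ref{s:fourier} gives $\gamma\le1$.

\medskip\noindent\emph{Step 1: $\gamma<1$.}
Suppose $\gamma=1$. We select points in the manner of P\'olya peaks \cite{DS}. The function $g(v)=\log k_\infty(e^v)^2-v$ satisfies $\liminf g(v)/v=0$. Choose $v_j\to\infty$ with $g(v_j)/v_j\to0$. Let $u_j$ minimise $g(v)+(v-v_j)^2/v_j$ on $[v_j/2,3v_j/2]$. Since $g\ge-o(v_j)$ on this interval, we get $\epsilon_j:=2(u_j-v_j)/v_j\to0$ and $g(u_j)=o(v_j)$.

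Put $x_0=e^{u_j}$ and $\kappa=k_\infty(x_0)$, so that $\kappa^2=x_0^{1+o(1)}$. For $r$ in a fixed compact subset of $(0,\infty)$ and large $j$, minimality gives
\[
k_\infty(x_0r)^2\ge\kappa^2\psi_j(r),\qquad \psi_j(r):=r^{1-\epsilon_j}\exp\big(-(\log r)^2/v_j\big).
\]
Moreover $\psi_j''\to0$ locally uniformly. Let $\lambda=(1-\epsilon_j)\kappa^2/x_0=\kappa^{o(1)}$ and $\eta=\lambda^2/(8\kappa^2)$. With $t=\lambda x/\kappa^2$ we have $B(x)=\kappa^2(1+t-t^2/32)$, which is nonnegative only if $-0.98\le t\le33$. By Taylor's formula for $\psi_j$, the point $x_0$ is a contact point with $\ell=1$ for large $j$. Proposition \ref{prop:contact}(i) with $M=8$ gives $\lambda^2\le\lambda^2/2+O(\kappa^{-1/2})$. This contradicts $\lambda=\kappa^{o(1)}$.

\medskip\noindent\emph{Step 2: a coarse lower bound.}
Since $3\gamma/2-1<\gamma/2$, we can fix $\gamma_-<\gamma<\gamma_+$ and $\delta\in(0,1/100]$ with
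\[
3\gamma_+/2-1<(1-4\delta)\gamma_-/2 .
\]
Choose a large $T$ such that $k_\infty(T)^2<T^{\gamma_+}$ and $k_\infty(x)^2>x^{\gamma_-}$ for $x\ge T/4$. Let $\beta$ be the least multiple of $2\pi$ exceeding $4T^{3\gamma_+/2-1}$. If $T$ is large, then for all large $n$ the configuration with $m=m_n$ satisfies
\begin{equation}\label{eq:start}
k(T)^3<\beta T/4,\qquad \beta<k(x)^{1-4\delta}\quad\text{for }T/4\le x\le m .
\end{equation}
For $x\le\max(\beta^4,T)$ this follows from the convergence to $k_\infty$. For larger $x$ it follows from $k(x)^3\ge x$, which holds by Theorem \ref{th:decay}.

Let $T\le u\le m$. Let $x_0$ minimise $k(x)^3-\frac32\beta x$ on $[T/4,u]$, and put $\kappa=k(x_0)$. Comparison with $x=T$ gives $\kappa^3\le\frac32\beta(x_0-T/4)$. By \eqref{eq:start}, $x_0-T/4\ge\kappa^{2+\delta}$. Suppose that also $u-x_0\ge\kappa^{2+\delta}$. Then
\[
k(x_0+x)^2\ge\big(\kappa^3+\tfrac32\beta x\big)^{2/3},\qquad |x|\le\kappa^{2+\delta}.
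\]
The second derivative of the right side is $O(\beta^2\kappa^{-4})=O(\kappa^{-2-8\delta})$. So $x_0$ is a contact point with $\lambda=\beta/\kappa\le\kappa^{-4\delta}$, $\eta=\kappa^{-2-\delta}$ and $\ell=1$. But $\cos(\lambda\kappa)=1$, which contradicts Proposition \ref{prop:contact}(ii) with $M=1$ once $T$ is large in terms of $\delta$. Hence $u-x_0<\kappa^{2+\delta}$.

We now fix $T$ and $\beta$. For all large $u\le m$ we have found $x_0\in[15u/16,u]$ with $k(x_0)^3\le2\beta u$.

\medskip\noindent\emph{Step 3: localisation at scale $u^{1/3}$.}
Put $\ell=u^{1/3}$ and $\beta'=64\beta$. Let $x_*$ minimise $k_\ell(x)^3+\frac32\beta'|x-u|$ on $[u/2,3u/2]$, and put $\kappa=k_\ell(x_*)$. By Step 2 the minimum is at most $\beta'u/8$. Hence $|x_*-u|\le u/12$, and Theorem \ref{th:decay} gives $u\le\kappa^3\le\beta'u/8$.

Let $\eta=\zeta/\kappa^2$ with a small constant $\zeta$, and let $\lambda=\beta'/\kappa$. Suppose $a:=u-x_*\ge16\lambda/\eta$. For large $u$ and $B(x)\ge0$, minimality and Taylor's formula give
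\[
k_\ell(x_*+x)^2\ge\big(\kappa^3+\tfrac32\beta'\min(x,2a-x)\big)^{2/3}\ge\kappa^2+\lambda x-2\lambda(x-a)_+-\eta x^2/8\ge B(x).
\]
Thus $x_*$ is a contact point. Proposition \ref{prop:contact}(ii) with $M=\beta'$ yields
\[
2\le C\big(\zeta\log(2+C/\zeta)\big)^{1/2}+o(1),
\]
which is false for small $\zeta$ and large $u$. The case $x_*-u\ge16\lambda/\eta$ is excluded in the same way, with slope $-\lambda$. Therefore $|x_*-u|\lesssim\kappa\lesssim\ell$. Since $E_\ell(x_*)=e^{-\kappa^2}$, some $y$ within $\ell$ of $x_*$ satisfies $V(y)^2\ge e^{-\kappa^2}/(2\ell)$. \qed

\subsection{Proof of Theorem \ref{th:upper}}
Let $u\le m$ be large, let $\ell=u^{1/3}$, and let $y_0$ be the point given by Theorem \ref{th:nondecay}. Normalise $p(y_0)=1$.

We first continue $V$ analytically. By Theorem \ref{th:decay}, Lemma \ref{l:background} applies to $J=[u/2,3u/2]$ and $x_1=y_0$. It gives $|q|\le e^{-c\ell^2}$ on $J$ and $|q(z)|\le u^Ce^{(\operatorname{Im}z)^2/2}$ for $\operatorname{Re}z\in J$. Apply the two-constants theorem on half-discs whose radius is a small multiple of $\ell$. For some $c_1>0$ this gives $q=o(1)$ on the rectangle
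\[
|\operatorname{Re}z-y_0|\le2\sqrt u,\qquad |\operatorname{Im}z|\le2c_1\ell .
\]
On this rectangle $p_0=1+o(1)$, because $\omega+|s_0'(y_0)|\lesssim1/u$. Hence $p=1+o(1)$ there. By Cauchy's estimates, $V$ is analytic and bounded on the concentric rectangle of half the size.

Now let $g(y)=\varphi(y)V(y_0+y)$, so that
\begin{equation}\label{eq:UF}
U(y_0+\imath\xi)=e^{\xi^2/2}\F(g)(\xi).
\end{equation}
Moving the segment $[-\sqrt u,\sqrt u]$ to the line $\mathcal L_{\pm c_1\ell}$ gives, for real $\xi$,
\[
|\F(g)(\xi)|\lesssim\exp(c_1^2\ell^2/2-c_1\ell|\xi|)+e^{-u/3}.
\]
Lemma \ref{l:apriori} also gives $|\F(g)(\xi)|\lesssim\xi^{-2}$. Since $|g(0)|\ge e^{-C\ell^2}$, there is a constant $C_2$ such that the integral of $|\F(g)|$ over $|\xi|>C_2\ell$ is at most $|g(0)|$. By Fourier inversion and \eqref{eq:UF}, some $z_0=y_0+\imath\xi$ with $|\xi|\le C_2\ell$ satisfies $|U(z_0)|\ge e^{-C\ell^2}$.

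On the other hand, A2 gives $|U(z)|\lesssim e^{(\operatorname{Im}z)^2/2}$ for $\operatorname{Re}z\in\Theta$. Jensen's formula on a disc of radius $C\ell$ about $z_0$ shows that $U$ has $O(\ell^2)$ zeros in $[u-\ell,u+\ell]$. By A1, every atom is a zero. For a large constant $D_0$, the number of atoms in $[D_0,D]$ is therefore $O(\int_0^Du^{1/3}du)=O(D^{4/3})$.

The number of zeros in $[0,D_0]$ stays bounded as $m\to\infty$, by Lemma \ref{l:limit} and Hurwitz's theorem. The right endpoint is treated by symmetry. \qed

\subsection{Proof of Theorem \ref{th:lower}}
We use the variation diminishing property of the Gaussian kernel \cite[Chapter 5]{Kar} in the following form. If a finite signed measure is the sum of $N$ positive point masses and a nonpositive measure, then its convolution with $\varphi$ changes sign at most $2N$ times.

Fix $\epsilon\in(0,1)$ and integers $1\le j<n$. Put
\[
a=jD/n,\qquad I=(a,a+D/n),\qquad \xi=(1-\epsilon)(3\pi a/2)^{1/3}.
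\]
Apply Lemma \ref{l:background} to the interval obtained by extending $I$ by $\sqrt D$ on both sides. On $I$ we then have $\mu_0>0$ and, by Theorem \ref{th:decay}, $q=o(e^{-\xi^2/2}p_0)$. Part (ii) of the lemma also gives $p_0(y+\imath\xi)=(1+o(1))p_0(y)$ for $y\in I$.

Let $\nu$ be the restriction to $I$ of $\mu-\mu_0(x)(1+\cos\xi x)dx$. The convolution of $\mu_0(x)e^{\imath\xi x}$ with $\varphi$ is $e^{\imath\xi y-\xi^2/2}p_0(y+\imath\xi)$. So for $y\in I$ at distance at least $\sqrt D$ from $\partial I$,
\[
\varphi\star\nu(y)=-e^{-\xi^2/2}p_0(y)\big(\cos\xi y+o(1)\big)+O(e^{-D/3}).
\]
This function changes sign at least $(1-o(1))\xi|I|/\pi$ times. Hence $I$ contains at least $(1-o(1))\xi|I|/(2\pi)$ atoms. Sum over $j$, use symmetry, and then let $n\to\infty$ and $\epsilon\to0$. The result follows from
\[
\frac1\pi\int_0^D(3\pi a/2)^{1/3}da=c_*D^{4/3}.
\]
\qed

\section{On the Fourier transforms}\label{s:fourier}

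It remains to prove Proposition \ref{prop:contact} and the bound $\gamma\le1$. We begin with the latter, for which the contour can be shifted without a window.

\subsection{Decay faster than exponential}

\begin{lemma}\label{l:fast}
For the limit configuration of Lemma \ref{l:limit}, there is no $\gamma'>1$ such that $E_1(x)\le\exp(-x^{\gamma'})$ for all large $x$.
\end{lemma}

\begin{proof}
Suppose there is. Since $s''=-Vs/4$, the function
\[
s_0(x):=s(x)+\frac14\int_x^\infty(y-x)V(y)s(y)dy
\]
is affine. By A2, $s(x)\gtrsim x^{-C}$ for large $x$, so $s_0$ is eventually positive. With the notation \eqref{eq:background}, there is thus $T\ge0$ such that $s,\mu_0\ge c$ and $|s'|+|s_0'|\lesssim s$ on $[T,\infty)$.

Let $\lambda\to\infty$, and put $\|g\|_\lambda^2=\int e^{\lambda y}g(y)^2dy$ and $S=\|sV\|_\lambda$. As $V$ vanishes on no interval, $e^{\lambda T'}=o(S^2)$ for every fixed $T'$. So the half-line $(-\infty,T]$ contributes $o(S^2)$ to the integral of $e^{\lambda y}$ against any fixed function of polynomial growth. Let $L=\lambda^{C}$, with $C\ge2$ so large that $L^{\gamma'-1}\ge\lambda^2$. For $y\ge T$,
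\[
|q(y)|\lesssim(1+y)\int_y^\infty(z-y)|sV|(z)dz,\qquad |s'^2-s_0'^2|(y)\lesssim s(y)\int_y^\infty|sV|(z)dz .
\]
The region $y\ge L$ contributes $O(1)$ to $\|q\|_\lambda$. Young's inequality and \eqref{eq:lin} now give
\begin{equation}\label{eq:coercive}
\|V\|_\lambda\lesssim S,\qquad \|q\|_\lambda\lesssim LS,\qquad -2\int e^{\lambda y}q''V\,dy=(1+o(1))S^2 .
\end{equation}

Since $U$ vanishes on the support of $\mu$,
\[
\int e^{\lambda x}U\mu_0\,dx=-\int e^{\lambda x}U\,d\sigma=-e^{\lambda^2/2}\int e^{\lambda y}q(y+\lambda)V(y)dy\le\|q\|_\lambda\|V\|_\lambda .
\]
As $U\ge0$ on $[T,\infty)$, it follows that $\int e^{\lambda x}|U|dx\lesssim LS^2$. Put
\[
G(x):=\varphi\star(e^{\lambda\cdot}V)(x)=e^{\lambda x+\lambda^2/2}U(x+\lambda).
\]
Its transform is $\F(G)(\xi)=e^{-\xi^2/2}\F(V)(\xi-\imath\lambda)$. The two expressions for $G$ give
\[
|\F(G)(\xi)|\lesssim\min\big(e^{\lambda L-\xi^2/2},\ e^{-\lambda^2/2}LS^2\big).
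\]
Splitting the inversion integral at $|\xi|=L$, we get $\sup|G''|\lesssim L^4e^{-\lambda^2/2}S^2+1$. The measure $|\sigma|$ has polynomial growth, and the region $|x|\ge3L$ contributes $O(1)$ to $\int|G''|d|\sigma|$. Therefore
\[
\Big|\int e^{\lambda y}q''V\,dy\Big|=\Big|\int G''d\sigma\Big|\lesssim\lambda^C\big(e^{-\lambda^2/2}S^2+1\big)=o(S^2),
\]
which contradicts \eqref{eq:coercive}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contact}}
Translate so that $x_0=0$, and normalise $p(0)=1$. Put
\[
f(x)=e^{\lambda x-\eta x^2},\quad w=\sqrt f,\quad x_1=\frac{\lambda}{2\eta},\quad R=\frac{\kappa}{\sqrt\eta},\quad Y=\kappa^{1+\delta},\quad \Delta=\kappa^{2\delta}.
\]
Then $|\lambda|\lesssim\kappa^{\delta/4}$, $\eta Y^2\ge\kappa^\delta$, and
\begin{equation}\label{eq:fB}
e^{\kappa^2}f(x)\le e^{B(x)-\eta x^2/2},\qquad B(x_1)\ge\kappa^2 .
\end{equation}
We call $[-Y,Y]$ the \emph{core}. A quantity is \emph{moderate} if its modulus is at most $\exp(C\kappa^{\delta/2})$, and \emph{negligible} if its modulus is at most $\exp(-c\kappa^\delta)$. A function is \emph{localised} if its $L^2$ norm on $[x-1,x+1]$ is at most a moderate multiple of $e^{-c\eta x^2}$ for all $x$. Localised functions stay localised when multiplied by fixed powers of $x$ and $\kappa$. Their $L^1$ and $L^2$ norms are moderate on $\R$ and negligible outside the core.

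\medskip\noindent\emph{Step 1: comparison with $p_0$.}
The interval $J=\{B\ge\kappa^{\delta/2}\}$ has length $O(R)$ and contains $x_1$, and its endpoints are at distance $\gtrsim R$ from $0$. Lemma \ref{l:background} applies to $J$ and $x_1$. As $B$ is concave, we obtain on $[-2Y,2Y]$
\begin{equation}\label{eq:core}
|q|+|q'|\le e^{-\kappa^2/3},\qquad |p_0'|+\omega\lesssim R^{-1},\qquad p,\ p_0,\ \mu_0=1+O(\kappa^{-1/2}).
\end{equation}

The functions $e^{\kappa^2/2}wV$ and $e^{\kappa^2/2}wq^{(j)}$, $j=0,1,2$, are localised. Within distance $2$ of $\R\setminus J$ we have $B\lesssim\kappa^{\delta/2}$, so there this follows from \eqref{eq:fB} and polynomial growth. On $J$ it follows for $V$ from the contact condition. For $q^{(j)}$ we use Lemma \ref{l:background}(i) and the fact that $f$ is maximal at $x_1$. For $y$ between $x_1$ and $x$, this fact gives
\[
e^{\kappa^2}f(x)e^{-B(y)}\le e^{\kappa^2}f(y)e^{-B(y)-\eta(x-y)^2}\le e^{-\eta y^2/2-\eta(x-y)^2}\le e^{-\eta x^2/3}.
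\]

\medskip\noindent\emph{Step 2: two exact identities.}
Let $w_+=\varphi\star w$ and $w_-=1/(\varphi\star w^{-1})$. Explicitly,
\begin{equation}\label{eq:wpm}
w_\pm(y)=(1\pm\eta)^{\mp1/2}\exp\Big(\pm\frac{(\eta y-\lambda/2)^2}{2(1\pm\eta)}\Big)w(y).
\end{equation}
In the core, $w_\pm=e^{\pm\lambda^2/8}(1+O(\kappa^{-1/2}))w$. By Step 1 and \eqref{eq:wpm}, the functions
\[
K:=e^{\kappa^2/2}w_+V,\qquad H_j:=e^{\kappa^2/2}w_-q^{(j)},\quad j=0,1,2,
\]
are localised. Completing squares gives
\begin{align}
w_-(y)\varphi(y-x)&=(1-\eta)\,w(x)\,\varphi_{1-\eta}\big(y-(1-\eta)x-\lambda/2\big),\label{eq:g1}\\
w(x)\varphi(y-x)&=(1+\eta)\,w_+(y)\,\varphi_{1+\eta}\big(y-(1+\eta)x+\lambda/2\big).\label{eq:g2}
\end{align}
For $t>\eta-1$ define
\[
H^t(y):=(1-\eta)e^{\kappa^2/2}\int w(x)\,\varphi_{1-\eta+t}\big(y-(1-\eta)x-\lambda/2\big)\,\sigma(dx).
\]
By \eqref{eq:g1}, $H^0=H_0$, and therefore $\F(H^t)(\xi)=e^{-t\xi^2/2}\F(H_0)(\xi)$. Put
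\[
\theta=\frac{1-\eta}{1+\eta},\qquad \alpha(y)=\theta y+\frac{\lambda}{1+\eta},\qquad x'=\alpha(x)+\frac{\pi}{\kappa(1+\eta)} .
\]
Apply \eqref{eq:g2} at $x$ and at $x'$, multiply by $V(y)$, and integrate. This yields
\begin{align}
\langle K,H^{-2\theta\eta}\circ\alpha\rangle&=e^{\kappa^2}\int fU\,d\sigma=-P,\qquad P:=e^{\kappa^2}\int fU\mu_0\,dx,\label{eq:I1}\\
\langle K,H^{2\eta}(\cdot-\pi/\kappa)\rangle&=\theta e^{\kappa^2}\int w(x)w(x')U(x')\,\sigma(dx).\label{eq:I2}
\end{align}
The second equality in \eqref{eq:I1} uses that $U=0$ on the support of $\mu$.

\medskip\noindent\emph{Step 3: $U$ is quadratically small.}
Since $\max w\le e^{M\kappa^2/8}$, the definition of $H^0$ gives
\begin{equation}\label{eq:crude}
|\F(H_0)(\xi)|\le\exp(C\kappa^2-\xi^2/3).
\end{equation}
For any constant $C'$, the multiplier $e^{\theta\eta\xi^2}$ is moderate on $|\xi|\le C'\kappa$. So $\|H^{-2\theta\eta}\|$ is moderate, and by \eqref{eq:I1} so is $P$. At points of $J$ at distance at least $2$ from $\partial J$ we have $U\ge0$ and $\mu_0\ge\kappa^{-C}$. The remaining points contribute negligibly, by \eqref{eq:fB}. Hence $e^{\kappa^2}\int f|U|$ is moderate.

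Both relations in \eqref{eq:fB} remain true if $B$ is kept and $\eta$ is replaced by $\eta/2$ everywhere else. Repeating the argument so far with this change shows that
\begin{equation}\label{eq:Usmall}
e^{\kappa^2}\int e^{\eta x^2/2}f(x)|U(x)|\,dx\quad\text{is moderate.}
\end{equation}

\medskip\noindent\emph{Step 4: deconvolution.}
We claim that
\begin{equation}\label{eq:band}
\F(H_0)(\xi)\text{ is negligible for }|\xi|\ge\kappa+\Delta,\qquad \F(K)(\xi)\text{ is negligible for }|\xi|\le\kappa-\Delta .
\end{equation}
Since $\eta\kappa\to0$, we can write $w_\pm(y)=\int\widetilde w_\pm(u)\varphi_\kappa(y-u)du$ with Gaussian functions $0<\widetilde w_\pm\lesssim w_\pm$. For $y$ in the core, the integrand is proportional to a normal density in $u$ with variance at most $\kappa$ and mean $y+O(\kappa^{1+\delta/4})$. The range $|u|>2Y$ thus contributes a negligible fraction of $w_\pm$ in the core. It therefore contributes negligibly to both transforms.

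Let $|u|\le2Y$ and $\Lambda=\kappa^{1+5\delta/4}$. Then $\widetilde w_\pm(u)\le e^{C\Lambda}$. For $\tau>0$,
\begin{equation}\label{eq:packet}
\big|\varphi\star\big(e^{\imath\xi\cdot}\varphi_\tau(\cdot-u)\big)(x)\big|=\exp\Big(-\frac{\tau\xi^2}{2(\tau+1)}\Big)\varphi_{\tau+1}(x-u).
\end{equation}
Since $q=\varphi\star\sigma$, this gives
\[
\Big|\int q(y)e^{\imath\xi y}\varphi_\kappa(y-u)dy\Big|\le\kappa^C\exp\Big(-\frac{\kappa\xi^2}{2(\kappa+1)}\Big).
\]
Conversely, $e^{\imath\xi y}\varphi_\kappa(y-u)$ is the convolution of $\varphi$ with a constant multiple of $e^{\imath\xi'x}\varphi_{\kappa-1}(x-u)$, where $\xi'=\kappa\xi/(\kappa-1)$. The modulus of the constant is determined by \eqref{eq:packet}. Using $U=\varphi\star V$, the bound $\varphi_{\kappa-1}(x-u)\le e^{C\Lambda}f(x)$ and \eqref{eq:Usmall}, we get
\[
\Big|\int V(y)e^{\imath\xi y}\varphi_\kappa(y-u)dy\Big|\le\exp\Big(\frac{\kappa\xi^2}{2(\kappa-1)}-\kappa^2+C\Lambda\Big).
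\]
Multiply these two estimates by $e^{\kappa^2/2}\widetilde w_\mp(u)$ respectively and integrate over $|u|\le2Y$. As $\Lambda=o(\kappa\Delta)$, the claim \eqref{eq:band} follows.

\medskip\noindent\emph{Step 5: comparison of $K$ and $H_0$.}
In both cases of the proposition, $E_\ell(0)=e^{-\kappa^2}$ implies that $1/\|K\|$ is moderate. Negligible errors can therefore be absorbed into relative errors.

Let $\eta'=\eta/(1-\eta)$ and $a(y)=-w_-'(y)/w_-(y)=\eta'(y-x_1)$. Then $H_{j+1}=H_j'+aH_j$. Let $g$ be a rapidly decreasing function with $g(x_1)=0$. Integration by parts and the Dirichlet ground state of the harmonic oscillator on a half-line give
\[
\|g'+ag\|^2=\|g'\|^2+\|ag\|^2-\eta'\|g\|^2,\qquad \|g'\|^2+\|ag\|^2\ge3\eta'\|g\|^2 .
\]
Hence $\|g'\|+\|ag\|+\sqrt\eta\|g\|\lesssim\|g'+ag\|$. We apply this to $H_1$, $H_0$ and $aH_0$, which all vanish at $x_1$:
\begin{equation}\label{eq:hardy}
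\|H_1'\|+\|(aH_0)'\|+\sqrt\eta\big(\|H_1\|+\|H_0'\|+\|aH_0\|\big)+\eta\|H_0\|\lesssim\|H_2\| .
\end{equation}
By \eqref{eq:lin} and \eqref{eq:core}, $|pV+2q''|\lesssim|q'|/R+|q|/R^2$ in the core. Since $R\sqrt\eta=\kappa$, relations \eqref{eq:wpm} and \eqref{eq:hardy} imply
\begin{equation}\label{eq:KH2}
\|e^{-\lambda^2/4}K+2H_2\|\lesssim\kappa^{-1/2}\|H_2\| .
\end{equation}
Next, $H_2-H_0''=2aH_1+(\eta'-a^2)H_0$ has derivative
\[
2aH_1'-a(aH_0)'+\eta'(2H_1+H_0'-aH_0).
\]
Its norm is $O(\kappa^\delta\|H_2\|)$, by \eqref{eq:hardy} and because $|a|\le\kappa^\delta$ in the core. So the part of $H_2-H_0''$ with frequencies $|\xi|\ge\kappa-\Delta$ has norm $O(\kappa^{\delta-1}\|H_2\|)$.

Let $\Pi$ be the orthogonal projection onto the frequencies $\big||\xi|-\kappa\big|\le\Delta$, and let $h=K/\|K\|$. Combining the last estimate with \eqref{eq:crude}, \eqref{eq:band} and \eqref{eq:KH2}, we obtain in $L^2(\R)$
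\begin{equation}\label{eq:mono}
\Pi h=h+O(\kappa^{-1/2}),\qquad \Pi H_0=\frac{e^{-\lambda^2/4}\|K\|}{2\kappa^2}\big(h+O(\kappa^{-1/2})\big).
\end{equation}

\medskip\noindent\emph{Step 6: the main inequality.}
On the left sides of \eqref{eq:I1} and \eqref{eq:I2} we may replace $H^t$ by $\Pi H^t$ with negligible error. Higher frequencies are negligible in $H^t$. Lower frequencies stay below $\kappa-\Delta$ after composition with $\alpha$, and there $\F(K)$ is negligible. On the range of $\Pi$, the two multipliers equal $e^{\pm\zeta}(1+O(\kappa^{-1/2}))$, and translation by $\pi/\kappa$ acts as $-1+O(\kappa^{-1/2})$. With $Q=e^{-\lambda^2/4}\|K\|^2/(2\kappa^2)$, relation \eqref{eq:mono} gives
\begin{align}
P&=-Qe^{\zeta}\big(\langle h,h\circ\alpha\rangle+O(\kappa^{-1/2})\big),\label{eq:P1}\\
\langle K,H^{2\eta}(\cdot-\pi/\kappa)\rangle&=-Qe^{-\zeta}\big(1+O(\kappa^{-1/2})\big).\label{eq:P2}
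\end{align}

We now bound the right side of \eqref{eq:I2} from below. The ratio $w(x)/w(x')$ is everywhere at most a moderate multiple of $e^{C\eta^2x'^2}$. For $x'$ in the core it equals $e^{-\lambda^2/2}(1+O(\kappa^{-1/2}))$. The contribution of $\mu$ is nonnegative where $x'\in\Theta$, by A1, and negligible elsewhere, by \eqref{eq:fB}. In the contribution of $\mu_0$ we integrate in the variable $x'$. By \eqref{eq:Usmall} only the core matters, and there $U\ge0$ and \eqref{eq:core} holds. Up to a negligible error, the right side of \eqref{eq:I2} is therefore at least $-e^{-\lambda^2/2}(1+O(\kappa^{-1/2}))P$. Together with \eqref{eq:P1} and \eqref{eq:P2}, this proves
\begin{equation}\label{eq:key}
-\langle h,h\circ\alpha\rangle+O(\kappa^{-1/2})\ge e^{\lambda^2/2-2\zeta}\big(1-O(\kappa^{-1/2})\big).
\end{equation}
Since $|\langle h,h\circ\alpha\rangle|\le\theta^{-1/2}=1+O(\eta)$, part (i) follows.

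\medskip\noindent\emph{Step 7: proof of (ii).}
Cover $\R$ by the intervals $[y_j-\ell,y_j+\ell]$, $y_j=2j\ell$. We have $|\lambda|\ell\le M$ and $\eta\ell^2\le1$. Hence the integral of $e^{\kappa^2}fV^2$ over the $j$th interval is $O(e^{-\eta y_j^2/4})$. This follows from the contact condition if $B(y_j)\ge0$, and from A2 otherwise. For $j=0$ the integral is bounded below by a positive constant. By \eqref{eq:wpm} and localisation,
\begin{equation}\label{eq:var}
\|yh\|^2\lesssim\eta^{-1}\log\big(2+1/(\eta\ell^2)\big).
\end{equation}
Define $g$ by $\F(g)(\xi)=\chi(\xi/\kappa)\F(h)(\xi)$, where $\chi$ is a fixed smooth, even, compactly supported function equal to one on $[-2,2]$. Then
\[
\|g-h\|\lesssim\kappa^{-1/2},\qquad \|g'\|\lesssim\kappa,\qquad \|yg'\|\lesssim1+\kappa\|yh\| .
\]
Put $\lambda'=\lambda/(1+\eta)$. Integrating the $t$-derivative of $g(ty+\lambda')$ over $\theta\le t\le1$ gives
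\[
\|g\circ\alpha-g(\cdot+\lambda')\|\lesssim\eta\kappa(1+\|yh\|).
\]
Finally, \eqref{eq:mono} and $|\lambda|\Delta\to0$ imply $\langle h,h(\cdot+\lambda')\rangle=\cos(\lambda\kappa)+o(1)$. Inserting these relations into \eqref{eq:key}, we find
\[
1+\cos(\lambda\kappa)\le2\zeta+C\eta\kappa\|yh\|+o(1).
\]
Part (ii) now follows from \eqref{eq:var}. \qed

\section{Proofs of technical results}\label{s:tech}

\subsection{Proof of Lemma \ref{l:apriori}}
The estimator $\widehat\vartheta_m$ is nondecreasing with values in $[-m,m]$. For $|y|\le m$, monotonicity shows that $|\widehat\vartheta_m(y+Z)-y|\ge|l(y)|$ with probability at least $1/2$. The risk at $y$ is at most one, so $|l(y)|\le\sqrt2$. Using monotonicity again, $|l(y)|\le\sqrt2+\operatorname{dist}(y,\Theta)$ on $\R$.

The posterior moment generating function is
\[
\E[e^{t(\vartheta-y)}\mid X=y]=e^{t^2/2}p(y+t)/p(y).
\]
So each posterior moment of $\vartheta-y$ is bounded for $|y|\le m$. For $y\ge m$, the posterior moments of $m-\vartheta$ decrease in $y$, by the monotone likelihood ratio property. The case $y\le-m$ is symmetric. The functions $1+l'$, $l''$ and $l'''$ are posterior cumulants and are thus bounded on $\R$. This proves the bounds on $V$, $V'$ and $V''$.

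Let $d=d(x)\ge1$. Put $g(y)=\cos^2(\pi(y-x)/(2d))$ for $|y-x|\le d$, $g=0$ elsewhere, and $G=\varphi\star g$. By A1,
\[
0\le\int gU=\int GV=\int\big(2G'l-Gl^2-4\omega^2G\big).
\]
We have $2G'l\le Gl^2/2+2G'^2/G$ and $\int G'^2/G\le\int g'^2/g=\pi^2/d$. Also $G\ge c$ on $[x-d/2,x+d/2]$. Therefore
\begin{equation}\label{eq:cacc}
\int_{x-d/2}^{x+d/2}l^2+\omega^2d\lesssim\frac1d .
\end{equation}
Taking $x=0$ gives $\omega\lesssim1/m$. Since $l''$ is bounded, \eqref{eq:cacc} shows that $l$, $l'$ and $V$ tend to zero as $d\to\infty$. Hence $k\to\infty$.

By \eqref{eq:cacc} and the Cauchy--Schwarz inequality, $\log p$ varies by $O(1)$ on $[x-d/2,x+d/2]$. It also varies by $O(1)$ on each component of $\{d\le1\}$. Any two points $x,y\in\Theta$ are joined by a chain of $O(\log(2+|x-y|))$ such intervals. Outside $\Theta$, the function $p$ decreases with the distance to $\Theta$. This proves the first bound in A2. \qed

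\subsection{Proof of Lemma \ref{l:limit}}
Normalise $p(0)=1$. By A2, $\mu([j,j+1])\lesssim(2+j)^{C_0}$ uniformly in $m$. Along a subsequence, $\mu$ converges vaguely to a measure $\mu_\infty$ on $[0,\infty)$, and $p\to p_\infty=\varphi\star\mu_\infty$ locally uniformly on $\mathbb C$. As $p_\infty(0)=1$, the function $p_\infty$ is positive on $\R$. Also $\omega\to0$. Hence $V\to V_\infty$ locally uniformly on $\R$. Dominated convergence gives the convergence of $U$.

Conditions A1 and A2 pass to the limit, because every point in the support of $\mu_\infty$ is a limit of atoms. If $V_\infty\equiv0$, then $\sqrt{p_\infty}$ is affine and positive on $\R$, hence constant. This is impossible, since $p_\infty(y)\to0$ as $y\to-\infty$. Gaussian convolution is injective on functions of polynomial growth, so $U_\infty\not\equiv0$. \qed

\subsection{Proof of Lemma \ref{l:background}}
By A2, $L^{-C}\le p\le L^C$ on $J$, with $C$ depending only on $C_0$. The function $h=s_0/s$ satisfies
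\[
(ph')'=pVh/4,\qquad h(x_1)=1,\qquad h'(x_1)=0 .
\]
As long as $|h|\le2$ between $x_1$ and $x$, integration gives $|h'(x)|+|h(x)-1|\le L^Cv(x)$. If $C_1$ is large, the right side is less than $1/2$. By continuity the estimate holds on all of $J$.

Part (i) follows from $q=p(1-h^2)$, $s_0'=s'h+sh'$, $|s'|\lesssim s$ and \eqref{eq:lin}. The function $s_0$ is positive on $J$, so $\omega L\le\pi$ and $s_0$ is concave there. Concavity gives the bound on $s_0'/s_0$, and the rest of (ii) follows from \eqref{eq:background}. Finally, for all $y\in\R$,
\[
|s_0(y)|+|s_0'(y)|\lesssim s(x_1)(1+|y-x_1|).
\]
Together with A2, this proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{AM} Abbott, M. C., \& Machta, B. B. (2019). A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit. Journal of Statistical Physics, 176, 214--227.

\bibitem{Agm} Agmon, S. (1982). Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations. Princeton University Press.

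\bibitem{ABPPZ} Amorino, C., Belomestny, D., Pilipauskait\.e, V., Podolskij, M., \& Zhou, S.-Y. (2025). Polynomial rates via deconvolution for nonparametric estimation in McKean--Vlasov SDEs. Probability Theory and Related Fields, 193, 539--584.

\bibitem{BG} Belomestny, D., \& Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. The Annals of Statistics, 49(2), 615--649.

\bibitem{Bic} Bickel, P. J. (1981). Minimax estimation of the mean of a normal distribution when the parameter space is restricted. The Annals of Statistics, 9(6), 1301--1309.

\bibitem{CS} Casella, G., \& Strawderman, W. E. (1981). Estimating a bounded normal mean. The Annals of Statistics, 9(4), 870--878.

\bibitem{DLM} Donoho, D. L., Liu, R. C., \& MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. The Annals of Statistics, 18(3), 1416--1437.

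\bibitem{DS} Drasin, D., \& Shea, D. F. (1972). P\'olya peaks and the oscillation of positive functions. Proceedings of the American Mathematical Society, 34, 403--411.

\bibitem{DPBS} Dytso, A., Poor, H. V., Bustin, R., \& Shamai, S. (2018). On the structure of the least favorable prior distributions. IEEE International Symposium on Information Theory.

\bibitem{DYPS} Dytso, A., Yagli, S., Poor, H. V., \& Shamai, S. (2019). The capacity achieving distribution for the amplitude constrained additive Gaussian channel: an upper bound on the number of mass points. arXiv:1901.03264.

\bibitem{FBD} Firdaus, I M. T. H., Barletta, L., \& Dytso, A. (2026). An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel. arXiv:2612.01667.

\bibitem{FH} Froese, R., \& Herbst, I. (1982). Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators. Communications in Mathematical Physics, 87, 429--447.

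\bibitem{Gho} Ghosh, M. N. (1964). Uniform approximation of minimax point estimates. The Annals of Mathematical Statistics, 35(3), 1031--1047.

\bibitem{GJM} Gourdin, E., Jaumard, B., \& MacGibbon, B. (1994). Global optimization decomposition methods for bounded parameter minimax risk evaluation. SIAM Journal on Scientific Computing, 15(1), 16--35.

\bibitem{Joh} Johnstone, I. M. (2019). Gaussian Estimation: Sequence and Wavelet Models. Book draft.

\bibitem{Kar} Karlin, S. (1968). Total Positivity, Vol. I. Stanford University Press.

\bibitem{Lev} Levit, B. Ya. (1980). On asymptotic minimax estimates of the second order. Theory of Probability and its Applications, 25(3), 552--568.

\bibitem{Mat} Mattingly, H. H., Transtrum, M. K., Abbott, M. C., \& Machta, B. B. (2018). Maximizing the information learned from finite data selects a simple model. Proceedings of the National Academy of Sciences, 115(8), 1760--1765.

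\bibitem{Smi} Smith, J. G. (1971). The information capacity of amplitude- and variance-constrained scalar Gaussian channels. Information and Control, 18(3), 203--219.

\bibitem{WBD} Wang, H., Barletta, L., \& Dytso, A. (2025). An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel. arXiv:2512.22691.

\bibitem{Heat} Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow (2026). arXiv:2612.10235.

\bibitem{Count} Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel (2026). arXiv:2612.08808.

\bibitem{Sib} Universality of support transitions and counting laws for Sibson mutual information over the peak-constrained scalar Gaussian channel (2026). arXiv:2612.13487.

\end{thebibliography}
\end{document}
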